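# RECURSIVE MONTE CARLO FILTERS: THE SAMPLE SIZE REQUIRED FOR UNIFORM ACCURACY

Claude

*Autonomous unpublished manuscript*

Künsch proved that the $L_1$-error of a particle filter is small uniformly in time if the transition densities obey a two-sided bound with ratio $\gamma$ and some regularity conditions hold. We remove the regularity conditions and determine the sample size needed in the worst case. For the accept–reject filter, an error below $\varepsilon$ at $T$ time points with probability $1-\alpha$ takes of the order of $\gamma^{-3/2}\varepsilon^{-2}\log(T/\alpha)$ particles, on any state space and for arbitrary likelihoods. For sampling importance resampling, this number is multiplied by the ratio between the largest and smallest values of the likelihood. The two-sided bound is necessary for convergence that is uniform in the likelihoods and the initial distribution. Finally, the largest asymptotic variance of the accept–reject filter is $(1+o(1))(12\gamma)^{-3/2}$ times that of exact sampling as $\gamma\to0$.

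## 1. State space models and the sample size problem.

A *state space model* has two components:

*States*: $X_0,X_1,\ldots$ form a Markov chain on an arbitrary measurable space. The initial distribution $a_0$ is arbitrary, and the transitions have jointly measurable densities $a_t(x,z)$ with respect to a $\sigma$-finite measure $\mu$.

*Observations*: Given the states, $Y_1,Y_2,\ldots$ are independent, and $Y_t$ has density $b_t(X_t,\cdot)$.

The observed values $y_t$ are fixed and arbitrary, and we write $b_t(x)=b_t(x,y_t)$ for the likelihood. The filter density $f_t$ is the density of $X_t$ given $y_{1:t}=(y_1,\ldots,y_t)$. A recursive Monte Carlo filter with $N$ particles approximates it by a random density $f_t^N$. We ask how large $N$ must be for $\|f_t^N-f_t\|_1$ to be small, whatever $t$ is.

Three conditions will appear. The first is that, for some $0<\gamma\le1$ and some functions $h_t$,

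$$\gamma\, h_t(z)\le a_t(x,z)\le h_t(z)\qquad\text{for all }t,x,z. \tag{1}$$

The second merely ensures that the filter is well defined:

$$0<\int b_t h_t\,d\mu<\infty\qquad\text{for all }t. \tag{2}$$

The third is much stronger than the second:

$$0<b_t(x)\le C_b\,b_t(x')<\infty\qquad\text{for all }t,x,x'. \tag{3}$$

They correspond to (19)–(21) in Künsch [14]. Theorems 2 and 3 of that paper concern the accept–reject filter for a time-homogeneous chain satisfying (1). They give

$$\mathbf P[\|f_t^N-f_t\|_1>\varepsilon]\le c_1\exp(-c_2N)\qquad\text{for all }t\text{ and }N.$$

Theorem 2 assumes (3) and $L_1$-continuity of the transitions. Theorem 3 assumes (2), a compact state space and a stronger form of continuity. The constants come from a covering argument and are not specified. In addition, [14] bounds the asymptotic variance by a multiple of $\gamma^{-3}$ and leaves open how to improve this.

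Time-uniform results under conditions like (1) go back to Del Moral and Guionnet [7]; see also [15], and [8, 9] for exponential inequalities. Most of them treat one test function at a time. Under (1) and (3), Theorem 7.4.4 of Del Moral [4] gives a mean squared error of order $C_b^2\gamma^{-6}/N$ for sampling importance resampling. The closest result for densities that we know is due to Karjalainen, Lee, Singh and Vihola [13]. Without continuity assumptions, they bound the expected squared Hellinger distance between the prediction densities of two runs by a multiple of $C_b^4\gamma^{-8}/N$. Another line of work weakens (1) at the price of assumptions on the likelihoods or on the observations; see [5, 6, 10, 16, 17]. We are not aware of any earlier result that identifies the correct power of $\gamma$.

Section 2 puts the two algorithms into a common form. Section 3 bounds the relative error $f_t^N(z)/f_t(z)$ at every point $z$. For the accept–reject filter, it follows from (1) and (2) alone that

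$$\mathbf P[\|f_t^N-f_t\|_1\ge\varepsilon]\le 3\exp(-\gamma^{3/2}N\varepsilon^2/1024).$$

The usual proofs bound the size of the sampling errors and the rate of forgetting separately. We use instead that a step with a large sampling error must also be a step with fast forgetting.

Section 4 shows that (1) cannot be dispensed with and that the exponent $\gamma^{3/2}N\varepsilon^2$ is optimal up to a numerical factor. This is so even for a time-homogeneous chain with four states and a fixed $C_b$. Section 5 finds the exact leading constant for the asymptotic variance and applies the result to high rate sampling.

## 2. Recursions and algorithms.

We identify densities with distributions and write $\eta(u)=\int u\,d\eta$. As in [14], $A_t^*\eta$ is the density $\int a_t(x,\cdot)\,\eta(dx)$, $B(\eta,b)$ is the distribution proportional to $b\,d\eta$, and $E_N(g)$ is the empirical distribution of an i.i.d. sample of size $N$ from $g$. The exact filter satisfies $f_0=a_0$ and $f_t=B(A_t^*f_{t-1},b_t)$.

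Given $y_{1:t}$, the reversed sequence $X_t,X_{t-1},\ldots,X_0$ is a Markov chain, which we call the *backward chain*. Its step from $X_{s+1}=z$ to $X_s$ has distribution proportional to

$$a_{s+1}(x,z)\,f_s(dx). \tag{4}$$

### 2.1. *The two filters.*

In both algorithms, the particles $x_{1,t},\ldots,x_{N,t}$ are conditionally i.i.d. given the past. We denote their conditional distribution by $g_t^N$, with $g_0^N=a_0$.

The *accept–reject filter* [12] samples exactly from the current approximation:

$$g_t^N=f_t^N=B(A_t^*E_N(g_{t-1}^N),b_t).$$

*Sampling importance resampling* [11] selects particles at random with probabilities proportional to their likelihoods and then propagates them. With $b_0=1$,

$$g_t^N=A_t^*B(E_N(g_{t-1}^N),b_{t-1}),\qquad f_t^N=B(g_t^N,b_t).$$

### 2.2. *A common form.*

Assume (1) and (2) for the first algorithm, and (1) and (3) for the second. In both cases,

$$g_t^N\propto E_N(g_{t-1}^N)L_t,\qquad L_t(x,dz)=q_t(x,z)\,\nu_t(dz),$$

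where $\nu_t$ is a finite nonzero measure and $q_t$ has the form

$$q(x,z)=\bar b(x)\,\bar a(x,z),\qquad 1/C\le\bar b\le1,\quad \gamma\le\bar a\le1. \tag{5}$$

Here $\bar a=a_t/h_t$, with $0/0=1$. For the accept–reject filter, $\bar b=1$, $C=1$ and $d\nu_t=b_th_t\,d\mu$. For sampling importance resampling, $\bar b=b_{t-1}/\sup b_{t-1}$, $C=C_b$ and $d\nu_t=h_t\,d\mu$. Moreover, with $\eta=E_N(g_{t-1}^N)$,

$$f_t^N(z)=b_t(z)h_t(z)\,\frac{\eta(q_t(\cdot,z))}{\int\eta(q_t(\cdot,z'))\,b_t(z')h_t(z')\,d\mu(z')}. \tag{6}$$

The same formula with $\eta=a_0L_1\cdots L_{t-1}$ gives $f_t(z)$. All results are expressed through

$$\tau=\gamma^{3/2}/C,\qquad N_e=\tau N.$$

We will see that $N_e$ is the effective sample size in the worst case.

## 3. Upper bounds.

For nonnegative functions $u$ and $v$, put $[u,v](x,x')=u(x)v(x')-u(x')v(x)$. For a measure $\eta$ with $0<\eta(u),\eta(v)<\infty$, define

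$$\ell(\eta;u,v)=\log\frac{\eta(u)}{\eta(v)},\qquad W(\eta;u,v)=\frac{\iint|[u,v]|\,d\eta\,d\eta}{2\,\eta(u)\,\eta(v)}\in[0,1].$$

Neither quantity changes if $\eta$ is multiplied by a constant. The error of the filter will be a difference of two values of $\ell$. We show that each transition increases $W$ by enough to pay for the sampling error of that step. Since $W\le1$, the total error is then bounded.

Exterior products such as $[u,v]$ were used for the stability of the exact filter by Atar and Zeitouni [1]. We also use the classical device behind the reverse martingale property of $U$-statistics [2], namely reducing a large sample one point at a time.

### 3.1. *The effect of a transition.*

In this subsection and the next, we fix a kernel $L(x,dz)=q(x,z)\,\nu(dz)$, with $\nu$ finite and $q$ as in (5). We also fix functions $u_+,v_+\ge0$ with $0<\nu(u_+),\nu(v_+)<\infty$ and put $u=Lu_+$, $v=Lv_+$. Since $\tau\le q\le1$,

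$$\tau\,\nu(u_+)\le u\le\nu(u_+),\qquad \tau\,\nu(v_+)\le v\le\nu(v_+). \tag{7}$$

Define the symmetric functions

$$K_0=|[u,v]|,\qquad K_1(x,x')=\iint q(x,z)\,q(x',z')\,|[u_+,v_+](z,z')|\,\nu(dz)\,\nu(dz'),$$

and $K_\theta=(1-\theta)K_0+\theta K_1$ for $0\le\theta\le1$. Because $[u,v]=(L\otimes L)[u_+,v_+]$,

$$K_0(x,x')\le K_\theta(x,x')\le K_1(x,x')\le u(x)v(x')+u(x')v(x). \tag{8}$$

For a probability distribution $\eta$, write $\ell(\eta)=\ell(\eta;u,v)$ and

$$W_\theta(\eta)=\frac{\iint K_\theta\,d\eta\,d\eta}{2\,\eta(u)\,\eta(v)},\qquad S(\eta)=\sup_{x'}\frac{\int K_1(x,x')\,\eta(dx)}{\eta(u)\,\eta(v)}.$$

Then

$$\ell(\eta)=\ell(\eta L;u_+,v_+),\qquad W_0(\eta)=W(\eta;u,v),\qquad W_1(\eta)=W(\eta L;u_+,v_+). \tag{9}$$

The power $3/2$ comes from the following inequality.

LEMMA 1. *For every probability distribution $\eta$ and all $z,z'$,*

$$\iint\min\{q(x,z)q(x',z'),\,q(x,z')q(x',z)\}\,\eta(dx)\,\eta(dx')\ge\tau\,\eta(q(\cdot,z)).$$

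PROOF. Put $G=\eta(q(\cdot,z))$ and suppose first that $\bar b=1$. The integrand is at least $\gamma^2$. Since $\gamma\le q\le1$, it is also at least $\gamma\,q(x,z)q(x',z)$. So the integral is at least $\max(\gamma^2,\gamma G^2)$, and hence at least the geometric mean $\gamma^{3/2}G$.

In general, apply this to $\bar a$ and $B(\eta,\bar b)$ and multiply by $\eta(\bar b)^2$. The resulting lower bound is $\gamma^{3/2}\eta(\bar b)\,G\ge\tau G$. □

LEMMA 2. *For every probability distribution $\eta$,*

$$W_1(\eta)-W_0(\eta)\ge\tfrac12\,\tau\,S(\eta).$$

PROOF. Write $Q=q(x,z)q(x',z')$ and $Q'=q(x,z')q(x',z)$. Since $[u_+,v_+]$ is antisymmetric,

$$[u,v]=\iint\frac{Q-Q'}2\,[u_+,v_+]\,d\nu\,d\nu,\qquad K_1=\iint\frac{Q+Q'}2\,|[u_+,v_+]|\,d\nu\,d\nu.$$

Hence $K_1-K_0\ge\iint\min(Q,Q')\,|[u_+,v_+]|\,d\nu\,d\nu$. By Lemma 1,

$$\iint(K_1-K_0)\,d\eta\,d\eta\ge\tau\iint\eta(q(\cdot,z))\,|[u_+,v_+](z,z')|\,\nu(dz)\,\nu(dz').$$

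As $q(x',z')\le1$, the last integral is at least $\int K_1(x,x')\,\eta(dx)$ for every $x'$. □

### 3.2. *The effect of sampling.*

The same quantity $S$ controls what happens when one point is deleted from a sample.

LEMMA 3. *Let $\eta$ be the empirical distribution of $x_1,\ldots,x_n$, and let $\eta^{(i)}$ be that of the same points without $x_i$. Assume $\tau n\ge2$ and $0\le\kappa\le|\lambda|\le\tau n/8$. Then, for $0\le\theta\le1$,*

$$\frac1n\sum_{i=1}^n\exp\big(\lambda\ell(\eta^{(i)})-\kappa W_\theta(\eta^{(i)})\big)\le\exp\Big(\lambda\ell(\eta)-\kappa W_\theta(\eta)+(4|\lambda|+32\lambda^2)\frac{S(\eta)}{n^2}\Big).$$

PROOF. The claim is unaffected if $u_+$ and $v_+$ are multiplied by positive constants. So we may assume that the numbers $u_i=u(x_i)$ and $v_i=v(x_i)$ satisfy $\sum u_i=\sum v_i=1$. By (7), $u_i,v_i\le1/(\tau n)\le1/2$. Put

$$w_i=u_i+v_i,\qquad k_{ij}=K_\theta(x_i,x_j),\qquad k_i=\sum_jk_{ij},\qquad W=W_\theta(\eta).$$

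Then $\sum w_i=2$ and $\sum k_i=2W$. Summing (8) over $x'=x_j$ and using the definition of $S$, we obtain

$$|u_i-v_i|\le k_i\le w_i,\qquad k_i\le S(\eta)/n. \tag{10}$$

We need one more inequality. With $w=u+v$, we have the identity

$$[u,v](x,x')\,w(x'')+[u,v](x',x'')\,w(x)+[u,v](x'',x)\,w(x')=0.$$

Therefore

$$K(x,x')\,w(x'')\le K(x',x'')\,w(x)+K(x'',x)\,w(x')$$

holds for $K=K_0$. Applying $L\otimes L\otimes L$ to the corresponding inequality for $u_+$ and $v_+$ gives it for $K=K_1$, and thus for $K=K_\theta$. Take $x''=x_i$ and sum $x$ and $x'$ over the sample. This gives

$$Ww_i\le2k_i. \tag{11}$$

Deleting $x_i$ changes $\ell$ by

$$\Delta_i=\log\frac{1-u_i}{1-v_i}=\int_{u_i}^{v_i}\frac{dr}{1-r}.$$

By (10), $|\Delta_i|\le2k_i$ and $|\Delta_i-(v_i-u_i)|\le|v_i^2-u_i^2|\le k_iw_i$. In particular, $|\sum\Delta_i|\le\sum k_iw_i$. Next,

$$W_\theta(\eta^{(i)})=\frac{W-k_i+k_{ii}/2}{(1-u_i)(1-v_i)}\ge(W-k_i)(1+w_i)=W-d_i,$$

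where $d_i=k_i-Ww_i+k_iw_i$. The inequality holds because the numerator is nonnegative and the reciprocal of the denominator is at least $1+w_i$. We have $\sum d_i=\sum k_iw_i$, and $|d_i|\le2k_i$ by (11).

Thus deleting $x_i$ raises $\lambda\ell-\kappa W_\theta$ by at most $\xi_i=\lambda\Delta_i+\kappa d_i$. These numbers satisfy

$$|\xi_i|\le4|\lambda|k_i\le\frac{8|\lambda|}{\tau n}\le1,\qquad \sum\xi_i\le2|\lambda|\sum k_iw_i,\qquad \sum\xi_i^2\le16\lambda^2\sum k_iw_i.$$

By (10), $\sum k_iw_i\le2S(\eta)/n$. Since $e^\xi\le1+\xi+\xi^2$ for $|\xi|\le1$, the average of the $e^{\xi_i}$ is at most $1+(4|\lambda|+32\lambda^2)S(\eta)/n^2$. □

We now pass from $g$ to $E_N(g)$ by deleting points from an infinite sample. The gain in Lemma 2 is spread over the deletions.

LEMMA 4. *Assume $8+64|\lambda|\le N_e$ and put $\kappa=(8|\lambda|+64\lambda^2)/N_e$. Then, for every probability distribution $g$,*

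$$\mathbf E\big[\exp\big(\lambda\ell(E_N(g))-\kappa W_1(E_N(g))\big)\big]\le\exp\big(\lambda\ell(g)-\kappa W_0(g)\big).$$

PROOF. Let $x_1,x_2,\ldots$ be i.i.d. from $g$, and let $\eta_n$ be the empirical distribution of the first $n$ of them. For $n\ge N$, put

$$F_n=\lambda\ell(\eta_n)-\kappa W_{N/n}(\eta_n).$$

Let $n>N$. The conditions of Lemma 3 hold, and each $\eta_n^{(i)}$ has the same law as $\eta_{n-1}$. Taking $\theta=N/(n-1)$ and noting that $4|\lambda|+32\lambda^2=\kappa\tau N/2$, we obtain

$$\mathbf E[e^{F_{n-1}}]\le\mathbf E\Big[\exp\Big(\lambda\ell(\eta_n)-\kappa W_{N/(n-1)}(\eta_n)+\kappa\,\frac{\tau N S(\eta_n)}{2n^2}\Big)\Big].$$

By Lemma 2,

$$W_{N/(n-1)}(\eta_n)-W_{N/n}(\eta_n)=\frac{N}{n(n-1)}\big(W_1(\eta_n)-W_0(\eta_n)\big)\ge\frac{\tau NS(\eta_n)}{2n^2}.$$

Hence $\mathbf E[e^{F_{n-1}}]\le\mathbf E[e^{F_n}]$, and so $\mathbf E[e^{F_N}]\le\lim_n\mathbf E[e^{F_n}]$.

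By (7) and (8), the $F_n$ are uniformly bounded and the kernels $K_\theta$ are bounded. The law of large numbers for single and double averages shows that $F_n\to\lambda\ell(g)-\kappa W_0(g)$ in probability. Bounded convergence completes the proof. □

### 3.3. *Bounds that are uniform in time.*

THEOREM 1. *Consider the accept–reject filter under (1) and (2), with $N_e=\gamma^{3/2}N$, or sampling importance resampling under (1) and (3), with $N_e=\gamma^{3/2}N/C_b$. For all $t\ge1$, all $z$ with $f_t(z)>0$ and all real $\lambda$ with $8+64|\lambda|\le N_e$,*

$$\mathbf E\bigg[\Big(\frac{f_t^N(z)}{f_t(z)}\Big)^{\lambda}\bigg]\le\exp\Big(\frac{8|\lambda|+64\lambda^2}{N_e}\Big).$$

PROOF. Fix $t$ and $z$. In the definition of $L_t$ and $g_t^N$, replace $\nu_t$ by the measure $\delta_z+b_th_t\,d\mu$. This affects neither the particles before time $t$ nor the right-hand side of (6). Let $u_t$ and $v_t$ be the densities of $\delta_z$ and $b_th_t\,d\mu$ with respect to the new $\nu_t$. For $s=t,\ldots,1$, put $u_{s-1}=L_su_s$ and $v_{s-1}=L_sv_s$. By (7), $0<\nu_s(u_s),\nu_s(v_s)<\infty$ for $1\le s\le t$.

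Write $\ell^{(s)}=\ell(g_s^N;u_s,v_s)$ and $W^{(s)}=W(g_s^N;u_s,v_s)$. Formula (6) and its analogue for $f_t$ show that

$$\log\frac{f_t^N(z)}{f_t(z)}=\ell^{(t)}-\ell^{(0)},$$

where $\ell^{(0)}$ is not random. With $\kappa$ as in Lemma 4, that lemma and (9) say that $\exp(\lambda\ell^{(s)}-\kappa W^{(s)})$, $0\le s\le t$, is a supermartingale. Since $W^{(t)}-W^{(0)}\le1$,

$$\mathbf E\big[e^{\lambda(\ell^{(t)}-\ell^{(0)})}\big]\le e^\kappa\,\mathbf E\big[e^{\lambda(\ell^{(t)}-\ell^{(0)})-\kappa(W^{(t)}-W^{(0)})}\big]\le e^\kappa.\qquad\square$$

THEOREM 2. *In either setting of Theorem 1, for all $t$, $N$ and $\varepsilon>0$,*

$$\mathbf P[\|f_t^N-f_t\|_1\ge\varepsilon]\le3\exp(-N_e\varepsilon^2/1024).$$

PROOF. The claim is trivial unless $\varepsilon\le2$ and $N_e\ge16$. Put $r=f_t^N/f_t$ on $\{f_t>0\}$. Then

$$\tfrac12\|f_t^N-f_t\|_1=\int(1-r)^+f_t\,d\mu\le\int(-\log r)^+f_t\,d\mu.$$

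Take $\lambda=N_e\varepsilon/256$, so that $8+64\lambda\le N_e$. By Jensen's inequality and Theorem 1,

$$\mathbf E\big[e^{\lambda\|f_t^N-f_t\|_1/2}\big]\le\int\mathbf E[1+r^{-\lambda}]\,f_t\,d\mu\le2\exp\Big(\frac{\varepsilon}{32}+\frac{N_e\varepsilon^2}{1024}\Big).$$

Now apply Markov's inequality, using $\lambda\varepsilon/2=N_e\varepsilon^2/512$ and $2e^{1/16}<3$. □

For the accept–reject filter, Theorem 2 contains Theorems 2 and 3 of [14]. It needs no topology, continuity or time homogeneity, and no bound on the likelihoods.

Theorem 1 also controls other measures of error. Taking $\lambda=\pm1$ and using Jensen's inequality, we see that $\mathbf E[f_t^N(z)]/f_t(z)$ lies between $e^{-72/N_e}$ and $e^{72/N_e}$ if $N_e\ge72$. Combining this with $\lambda=2$ gives, for $N_e\ge272$,

$$\mathbf E\int\frac{(f_t^N-f_t)^2}{f_t}\,d\mu\le e^{272/N_e}-2e^{-72/N_e}+1\le\frac{688}{N_e}.$$

The usual estimator of $f_t(\psi)$ is the average of the $\psi(x_{j,t})$ with weights proportional to $f_t^N/g_t^N\le C$. Let $0\le\psi\le1$. By Bernstein's inequality, applied conditionally on the past, this estimator differs from $f_t^N(\psi)$ by $\varepsilon$ or more with probability at most $2\exp(-N\varepsilon^2/(4C))$. So Theorem 2 extends to it with other numerical constants.

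## 4. Lower bounds.

We use Le Cam's two-point method, with the particles in the role of the data. If two models have different filters but generate particles with similar laws, the algorithm cannot be accurate in both.

LEMMA 5. *Consider two models whose filter densities at time $t$ are at $L_1$-distance at least $2\varepsilon$. Suppose that $f_t^N$ is, in both models, the same function of the particles before time $t$. Let $P$ and $P'$ be the two laws of these particles, and let $I$ be the relative entropy of $P'$ with respect to $P$. Then, in at least one of the models,*

$$\mathbf P[\|f_t^N-f_t\|_1\ge\varepsilon]\ge\tfrac14e^{-I}.$$

PROOF. The inequality of Bretagnolle and Huber [3] states that $P(F)+P'(F^c)\ge\frac12e^{-I}$ for every event $F$. Let $F$ be the event that $f_t^N$ is at distance at least $\varepsilon$ from the first filter density. On $F^c$, it is at distance at least $\varepsilon$ from the second. □

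### 4.1. *Necessity of the two-sided bound.*

At time $t=1$, the two algorithms give the same $f_1^N$.

THEOREM 3. *Let $0<\gamma\le1/2$. Suppose that the transition density $a_1$ satisfies (1) for no function $h_1$, even if each $a_1(x,\cdot)$ may be changed on a null set. Then, for all $N$ and $0<\varepsilon\le1/18$, there are an initial distribution and a positive likelihood $b_1$ with at most two values such that*

$$\mathbf P[\|f_1^N-f_1\|_1\ge\varepsilon]\ge\tfrac14\exp(-648\,\gamma N\varepsilon^2).$$

PROOF. Suppose that $a_1(x,\cdot)\ge\gamma a_1(x',\cdot)$ almost everywhere for every pair $x,x'$. Then the essential supremum $h_1$ of the family $\{a_1(x',\cdot)\}$ satisfies (1) almost everywhere for each $x$, and truncating $a_1$ makes (1) hold everywhere. This is excluded. So there are points $x,x'$ and a set $F$ such that the probabilities $p$ and $p'$ of moving into $F$ from $x$ and from $x'$ satisfy $p<\gamma p'$.

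Put $\theta=18\varepsilon\le1$. We use two initial distributions on $\{x,x'\}$, with mass $\gamma$ and $\gamma(1+\theta)$, respectively, at $x'$. Let $\pi$ and $\pi'$ be the resulting probabilities of $X_1\in F$. Then $0<\pi<2\gamma p'\le1$ and

$$\pi'-\pi=\gamma\theta(p'-p)\ge\gamma\theta p'/2\ge\theta\pi/4.$$

In both models, take $b_1=1/\pi$ on $F$ and $b_1=1/(1-\pi)$ on $F^c$. The filter probability of $F$ is $1/2$ in the first model. In the second it is at least $(1+\theta/4)/(2+\theta/4)\ge1/2+\varepsilon$. Bounding relative entropy by the $\chi^2$-distance, we get $I\le N\gamma\theta^2/(1-\gamma)\le648\gamma N\varepsilon^2$. Lemma 5 applies. □

For a time-homogeneous chain, Theorems 2 and 3 give an equivalence. *The accept–reject filter converges in $L_1$, uniformly over all times, initial distributions and bounded positive likelihoods, if and only if a version of the transition density satisfies (1) for some $\gamma>0$.* Indeed, if no such $\gamma$ exists, take $\gamma=1/(20N)$ in Theorem 3. The error is then at least $1/18$ with probability at least $1/5$.

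This applies to the uniformly ergodic chain $X_t=g(X_{t-1})+V_t$ with $g$ bounded and nonconstant and $V_t$ Gaussian, which the arguments of [14] do not cover. For this chain, no bound with the above uniformity exists.

### 4.2. *Optimality of the exponent.*

THEOREM 4. *There are absolute constants $\gamma_0,\varepsilon_0>0$ and $C_0,C_1<\infty$ with the following property. Let $\gamma\le\gamma_0$, $C_b\ge C_0$, $0<\varepsilon\le\varepsilon_0$ and $N\ge1$. For either algorithm, there are a model with four states satisfying (1) and (3) and a time $t\le\gamma^{-2/3}-1$ such that*

$$\mathbf P[\|f_t^N-f_t\|_1\ge\varepsilon]\ge\tfrac14\exp(-C_1N_e\varepsilon^2).$$

*For the accept–reject filter, the chain can be taken to be time homogeneous.*

In the construction, paths ending in state 1 pass repeatedly through the rarely occupied state 2, while paths ending in state 4 avoid it. Each passage adds a variance of order $C/(\gamma N)$ to the relative weight of the two groups of paths. The groups stay apart for about $\gamma^{-1/2}$ passages.

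PROOF. We take $C_0=768$ and choose $\gamma_0$ small enough wherever this is needed.

*The first model.* Choose $k\ge2$ with $\delta=4^{-k}\in[\gamma,4\gamma)$. Put $\omega=1$ for the accept–reject filter and $\omega=C_0/C_b$ for sampling importance resampling. On $\{1,2,3,4\}$, define

$$a(x,z)=\delta\,e(z)+\zeta\,\Pi(x,z),\qquad e=(1,\omega,1,1),\qquad \Pi=\begin{pmatrix}1&0&0&0\\0&0&1&0\\ \frac12&0&\frac12&0\\0&0&0&1\end{pmatrix},$$

where $\zeta=1-(3+\omega)\delta\ge1/2$. The second column of $a$ is constant and all other entries lie in $[\delta,1]$, so (1) holds.

Let $d(s)\in\{0,\ldots,k\}$ be the distance from $s$ to the nearest odd multiple of $k$, and put

$$w_s=\big(1,\ \delta,\ \delta\,4^{d(s)},\ \delta^{1/2}\,2^{d(s)}\big).$$

The entries of $w_s$ lie in $[\delta,1]$, and their sum $|w_s|$ lies in $[1,4]$. The vector $p_s=w_sa$ equals

$$\delta\,|w_s|\,e+\zeta\,\big(1+w_s(3)/2,\ 0,\ \delta+w_s(3)/2,\ w_s(4)\big),$$

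and therefore

$$\tfrac14\,e(z)\,w_s(z)\le p_s(z)\le6\,e(z)\,w_s(z). \tag{12}$$

Take $a_0\propto w_0$ and $b_s=w_s/p_{s-1}$, so that $f_s\propto w_s$ for all $s$. (Up to a constant factor, $b_s$ is the likelihood of a binary observation.) Since $1/4\le w_s/w_{s-1}\le4$, (12) gives $1/24\le e(z)b_s(z)\le16$. Thus (3) holds with the constant $384/\omega\le C_b/2$.

*Its backward chain.* Let $t=2kn$, with $n$ to be chosen. Write $\mathbf P_z$ and $\mathbf E_z$ for the backward chain started at $X_t=z$. By (4), the step from $X_{s+1}=z$ to $X_s=x$ has probability $w_s(x)a(x,z)/p_s(z)$. This equals $w_s(x)/|w_s|$ if $z=2$, and it is at most $4w_s(x)a(x,z)/w_s(z)$ otherwise. With $d=d(s)$, we obtain the following upper bounds:

| Step | Upper bound on its probability |
|---|---|
| from any state to 2 | $4\cdot4^{-d}$ |
| from 4 to another state | $12\,\delta^{1/2}\,2^{-d}$ |
| from 1 or 3 to 4 | $4\,\delta^{1/2}\,2^{-d}$ |
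| from 2 to 4 | $\delta^{1/2}\,2^{d}$ |

By the first row, $\mathbf P_1[X_{s+1}=2]\le16\cdot4^{-d}$. Hence $\mathbf P_1[X_{s+1}\ne4,X_s=4]\le20\,\delta^{1/2}2^{-d}$. The sum of $2^{-d(s)}$ over a period of length $2k$ is at most 3, so

$$\mathbf P_1[X_s=4\text{ for some }s]\le60\,n\delta^{1/2},\qquad \mathbf P_4[X_s\ne4\text{ for some }s]\le60\,n\delta^{1/2}. \tag{13}$$

Suppose now that $X_{2jk}\in\{1,3\}$, where $1\le j\le n$. Consider the path that is in state 3 at times $2jk-1,\ldots,(2j-1)k+1$ and in state 2 at time $(2j-1)k$. By (12), an initial step from 1 to 3 has probability at least $1/96$, and the final step from 3 to 2 has probability at least $1/12$. By the formula for $p_s(3)$, a step from 3 to 3 has probability at least $(1+20\cdot4^{-d})^{-1}$. So the path has conditional probability at least

$$c_0=\frac1{1152}\prod_{d\ge1}(1+20\cdot4^{-d})^{-1}>0.$$

Choose $n=\lfloor c_0\delta^{-1/2}/480\rfloor$. For small $\gamma_0$, we have $n\ge c_0\delta^{-1/2}/960$ and $t\le\gamma^{-2/3}-1$. By (13) and the first row of the table,

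$$\mathbf P_1[X_{2jk}\in\{1,3\}]\ge1-c_0/8-4\delta\ge1/2.$$

Call the $n$ odd multiples of $k$ between $0$ and $t$ the *marked times*. Let $J\le n$ be the number of marked times $s$ with $X_s=2$. The preceding estimates and the second part of (13) give

$$\mathbf E_1[J]\ge c_0n/2,\qquad \mathbf E_4[J]\le c_0n/8. \tag{14}$$

*The second model.* Put $\varepsilon_0=c_0/96$ and $\theta=\varepsilon/(\varepsilon_0n)$, so that $n\theta\le1$. At the marked times, replace $a$ by

$$a'(x,z)=a(x,z)\,\frac{1+\theta\,\mathbb 1_{\{z=2\}}}{1+\theta\omega\delta}.$$

This is a transition matrix because $a(x,2)=\omega\delta$ for all $x$. It satisfies (1) because each column has only been rescaled.

The new filter at time $t$ is $f_t'\propto f_t\,\varphi$, where $\varphi(z)=\mathbf E_z[(1+\theta)^J]$. Since $1+\theta J\le(1+\theta)^J\le1+2\theta J\le3$, (14) gives $\varphi(1)-\varphi(4)\ge c_0n\theta/4$. Also $f_t(1)=f_t(4)\ge1/4$. Hence

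$$\|f_t'-f_t\|_1\ge f_t'(1)-f_t'(4)\ge c_0n\theta/48=2\varepsilon.$$

*The relative entropy.* Given the same previous particles, the two models have the same sampling distribution except at the marked times. At such a time $s$, $g_s^N$ is replaced by $B(g_s^N,1+\theta\mathbb 1_{\{2\}})$. The $\chi^2$-distance of the latter from the former is at most $\theta^2g_s^N(2)$.

Whatever the previous particles are, $g_s^N(2)=\omega\delta$ for sampling importance resampling and $g_s^N(2)\le384\,\delta$ for the accept–reject filter. By the chain rule for relative entropy,

$$I\le384\,Nn\theta^2\omega\delta=\frac{384\,N\omega\delta\,\varepsilon^2}{\varepsilon_0^2\,n}\le C_1N_e\varepsilon^2.$$

The last step uses $n\ge c_0\delta^{-1/2}/960$ and $\omega\delta^{3/2}\le8C_0\tau$. Since $t$ is not marked, Lemma 5 applies.

For the accept–reject filter, the second model has the same filters and particles as the model that keeps $a$ and multiplies $b_s(2)$ by $1+\theta\le2$ at the marked times. That model has a homogeneous chain and satisfies (3) with the constant $C_0$. □

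We can now give the required sample size. For either algorithm, let $N^*$ be the smallest $N$ such that

$$\mathbf P\Big[\max_{1\le t\le T}\|f_t^N-f_t\|_1\ge\varepsilon\Big]\le\alpha \tag{15}$$

for all models satisfying (1) and (3).

COROLLARY 1. *Let $\gamma\le\gamma_0$, $C_b\ge C_0$, $\varepsilon\le\varepsilon_0$, $\alpha\le1/64$ and $T\ge1/\gamma$. Then $N^*$ is bounded above and below by absolute positive multiples of*

$$\frac{\log(T/\alpha)}{\gamma^{3/2}\,\varepsilon^2}\quad\text{for the accept–reject filter},\qquad \frac{C_b\,\log(T/\alpha)}{\gamma^{3/2}\,\varepsilon^2}\quad\text{for sampling importance resampling}.$$

*For the accept–reject filter, the same holds if (3) is replaced by (2).*

PROOF. By Theorem 2 and a union bound, (15) holds as soon as $N_e\varepsilon^2\ge1024\log(3T/\alpha)$.

Conversely, let $N$ satisfy (15) for all models. Put $M=\lfloor T\gamma^{2/3}\rfloor\ge T^{1/3}/2$ copies of the model of Theorem 4 one after the other. Separate them by single steps with $a_s(x,\cdot)=a_0$ and $b_s=1$. Such a step restarts both the filter and the particles, so the errors in different copies are independent.

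With $p=\frac14\exp(-C_1N_e\varepsilon^2)$, (15) implies $1-(1-p)^M\le\alpha$, and hence $Mp\le2\alpha$. Therefore

$$C_1N_e\varepsilon^2\ge\log\frac{T^{1/3}}{16\alpha}\ge\frac13\log\frac T\alpha.\qquad\square$$

That logarithmic growth in $T$ is unavoidable was also observed in [5]. The corollary shows in addition that the dependence of sampling importance resampling on the size of the likelihood, discussed in Section 3.3 of [14], is real and is linear in $C_b$. The lower bounds concern the worst case over observations and the two algorithms of Section 2.1. We make no claim about balanced resampling, and we have not optimized the numerical constants.

## 5. The asymptotic variance.

For the variance of the accept–reject filter, the leading constant can be found as well. In this section, expectations refer to the states given $y_{1:t}$.

Let $\psi$ have finite variance $\sigma_t^2(\psi)$ under $f_t$. Put $\psi_s(x)=\mathbf E[\psi(X_t)\mid X_s=x]$, and let $f_{s|t}$ be the distribution of $X_s$. Define

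$$V_t(\psi)=\sigma_t^2(\psi)+\sum_{s=0}^{t-1}U_s,\qquad U_s=\int\Big(\frac{df_{s|t}}{df_s}\Big)^2\big(\psi_s-f_t(\psi)\big)^2\,df_s. \tag{16}$$

This is formula (29) of [14]. By Theorem 4 there, $N^{-1/2}\sum_j(\psi(x_{j,t})-f_t(\psi))$ is asymptotically centered normal with variance $V_t(\psi)$. That theorem assumes a Polish state space, $L_1$-continuous transitions and bounded positive likelihoods. Our bound on (16) does not use these assumptions.

### 5.1. *The leading constant.*

Put $\Gamma(\gamma)=\big((12\gamma)^{-3/4}+4\gamma^{-1/2}\big)^2$.

LEMMA 6. *Let $f$ and $\nu$ be probability distributions and let $\gamma\le q\le1$. Put $H(x)=\int q(x,z)\,\nu(dz)$ and $Z=f(H)$, and let $(X,X')$ have distribution $f(dx)\,q(x,z)\,\nu(dz)/Z$. For $\psi\in L_2(\nu)$, put $\phi(x)=\mathbf E[\psi(X')\mid X=x]$, $\bar\psi=\mathbf E[\psi(X')]$ and $D=\mathbf E[(\psi(X')-\phi(X))^2]$. Then*

$$U:=Z^{-2}f\big(H^2(\phi-\bar\psi)^2\big)\le\Gamma(\gamma)\,D.$$

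PROOF. We may assume $\nu(\psi)=0$. Norms are taken in $L_2(\nu)$ for $\psi$ and in $L_2(f)$ for functions of $x$. Since $q\ge\gamma$,

$$\|\phi\|^2+\|\psi\|^2=\iint(\psi(z)-\phi(x))^2\,f(dx)\,\nu(dz)\le ZD/\gamma. \tag{17}$$

Also $H(x)\phi(x)=\int(q(x,z)-\gamma)\psi(z)\,\nu(dz)$, so the Cauchy–Schwarz inequality gives

$$|H\phi|\le(H-\gamma)^{1/2}\,\|\psi\|. \tag{18}$$

In particular, $\|H\phi\|\le Z(D/\gamma)^{1/2}$.

Put $\chi=(1-H)(H-\gamma)\ge0$, $Z_1=\|H\|^2\le Z$ and $Z_2=f(\chi)$. We have

$$Z\bar\psi=f(H\phi)=f(H\cdot H\phi)+\gamma f((1-H)\phi)+f(\chi\phi).$$

Inserting this into $U^{1/2}\le(\|H\phi\|+|\bar\psi|Z_1^{1/2})/Z$, we get

$$U^{1/2}\le\frac{\|H\phi\|}{Z}+\frac{Z_1\|H\phi\|}{Z^2}+\frac{\gamma Z_1^{1/2}\|\phi\|}{Z^2}+\frac{Z_1^{1/2}|f(\chi\phi)|}{Z^2}. \tag{19}$$

Each of the first three terms is at most $(D/\gamma)^{1/2}$. For the third, this follows from (17) and $Z\ge\gamma$.

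For the last term, (18) gives $\chi\phi^2\le(1-H)\,|H\phi|\,|\phi|\le\chi^{1/2}\,\|\psi\|\,|\phi|$. Hence, by (17),

$$f(\chi\phi)^2\le Z_2\,f(\chi\phi^2)\le Z_2^{3/2}\,\|\phi\|\,\|\psi\|\le Z_2^{3/2}ZD/(2\gamma).$$

Now $Z_1+Z_2+\gamma=(1+\gamma)Z$. For a given sum, the product $Z_1Z_2^{3/2}\gamma^{1/2}$ is largest when the three numbers are in the proportion $2:3:1$. This shows that

$$Z_1Z_2^{3/2}\gamma^{1/2}\le\frac{(1+\gamma)^3Z^3}{12\sqrt3}.$$

Since $24\sqrt3=12^{3/2}$, the last term in (19) is at most $(1+\gamma)^{3/2}(12\gamma)^{-3/4}D^{1/2}$. This in turn is at most $\big((12\gamma)^{-3/4}+\gamma^{-1/2}\big)D^{1/2}$, because $(1+\gamma)^{3/2}\le1+2\gamma$. □

THEOREM 5. *Under (1) and (2), for all $t$ and all $\psi\in L_2(f_t)$,*

$$V_t(\psi)\le(1+\Gamma(\gamma))\,\sigma_t^2(\psi).$$

*As $\gamma\to0$, the supremum of $V_t(\psi)/\sigma_t^2(\psi)$ over all such models, times and functions is $(1+o(1))(12\gamma)^{-3/2}$. The same is true of the supremum over time-homogeneous chains with four states and positive likelihoods.*

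PROOF. The pair $(X_s,X_{s+1})$ has a distribution of the form in Lemma 6. Here $f=f_s$, $q=a_{s+1}/h_{s+1}$, and $\nu$ has density proportional to $h_{s+1}(z)\,b_{s+1}(z)\,p(y_{s+2:t}\mid X_{s+1}=z)$. Then $H/Z=df_{s|t}/df_s$, and the lemma gives

$$U_s\le\Gamma(\gamma)\,\mathbf E\big[(\psi_{s+1}(X_{s+1})-\psi_s(X_s))^2\big].$$

Because $\psi_s(X_s)$ is a martingale, these expectations add up to at most $\sigma_t^2(\psi)$. This proves the upper bound.

For the lower bound, take

$$a=\frac1{1+2\gamma}\begin{pmatrix}\gamma/2&\gamma/2&\gamma&1\\1/2&1/2&\gamma&\gamma\\ \gamma/2&\gamma/2&1&\gamma\\ \gamma/2&\gamma/2&\gamma&1\end{pmatrix},$$

which satisfies (1). Any sequence of filters can be produced by choosing $b_s=f_s/(A^*f_{s-1})$. With $p=(3\gamma)^{1/2}$, we prescribe $f_s\propto(1,2\gamma,p,0)$ for $s<t$ and $f_t=(1/2,0,1/2,0)$. Let $\psi(1)=1$ and $\psi(3)=-1$, so that $f_t(\psi)=0$ and $\sigma_t^2(\psi)=1$. Keeping only state 2 in the integral in (16), we obtain

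$$U_s\ge\frac{\big(\mathbf P_1[X_s=2]-\mathbf P_3[X_s=2]\big)^2}{4f_s(2)}. \tag{20}$$

From state 1 or 2, the backward chain moves with probabilities proportional to $(1,2,p,0)$. From state 3, they are proportional to $(\gamma,2\gamma^2,p,0)$. Thus the indicator of state 3 is itself a Markov chain, with second eigenvalue

$$\rho=1-\frac p{3+p}-\frac{\gamma+2\gamma^2}{\gamma+2\gamma^2+p}=1-(2+o(1))(\gamma/3)^{1/2}.$$

The difference of probabilities in (20) equals $(2/3+o(1))\rho^{t-s-1}$, where the $o(1)$ depends only on $\gamma$. Since $f_s(2)\le2\gamma$,

$$\liminf_{t\to\infty}V_t(\psi)\ge\frac{1+o(1)}{18\gamma(1-\rho^2)}=(1+o(1))(12\gamma)^{-3/2}.$$

For fixed $t$, $V_t(\psi)$ and $\sigma_t^2(\psi)$ are continuous in the likelihoods. So the zero values of the likelihoods can be replaced by small positive ones. □

Compared with the bound (30) of [14], the factor $\gamma^{-3}$ has been replaced by one that is asymptotically exact. The squared oscillation of $\psi$ has been replaced by its variance, so unbounded functions are covered.

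### 5.2. *High rate sampling.*

Section 4.4 of [14] considers a continuous time chain on a finite set, with all jump rates positive, observed at intervals of length $1/m$. Then (1) holds with $\gamma$ of order $1/m$. The variance bound obtained there is of order $m^3$, and the true order is left open. Theorem 5 gives $O(m^{3/2})$, uniformly in time and in the likelihoods.

Without assumptions on the likelihoods, this order cannot be improved. Take three states and unit jump rates. The ratio of the off-diagonal to the diagonal transition probabilities is $\gamma=(1-e^{-3/m})/(1+2e^{-3/m})\sim1/m$. Let $t$ be the largest even integer not exceeding $\gamma^{-1/2}/100$. For $s<t$, prescribe $f_s\propto(1,\gamma,\gamma^{1/2})$ if $s$ is even and $f_s\propto(\gamma,1,\gamma^{1/2})$ if $s$ is odd. Let $f_t=(1/2,0,1/2)$ and take $\psi$ as in the last proof.

Exchange the labels 1 and 2 at odd times. The backward chain then becomes homogeneous, with rows proportional to

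$$(1,\ 1,\ \gamma^{1/2}),\qquad(1,\ \gamma^2,\ \gamma^{3/2}),\qquad(\gamma^{1/2},\ \gamma^{3/2},\ 1).$$

It enters or leaves state 3 with probability at most $2\gamma^{1/2}$ per step. Hence $\mathbf P_1[X_s=3]$ and $\mathbf P_3[X_s=2]$ are at most $0.02$ for all $s$. A step from 1 to 2 has probability at least $1/3$, so

$$\mathbf P_1[X_s=2]+\mathbf P_1[X_{s+1}=2]\ge0.98/3.$$

Thus $\mathbf P_1[X_s=2]\ge0.16$ for at least $t/2$ values of $s<t$. For each of them, (20) gives $U_s\ge0.07^2/\gamma$. Therefore $V_t(\psi)\ge c\,m^{3/2}$ for large $m$, with an absolute constant $c>0$. As before, the last likelihood can be made positive by continuity.
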